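\documentclass[11pt]{article}
\usepackage[a4paper,body={160mm,235mm},centering]{geometry}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\<{\langle}
\def\>{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\m}{\mathcal}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\tX}{\widetilde X}
\newcommand{\Gpol}{\mathcal G^{0,1}_{\rm pol}}

\title{\bf BSDEs in Hilbert spaces with monotone generators: an elementary proof of differentiability and of the nonlinear Feynman--Kac formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

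\begin{document}
\maketitle

\begin{abstract}
Briand and Confortola proved that the solution of a Hilbert space valued backward stochastic differential equation with a monotone generator is differentiable in its data, and that it yields the unique mild solution of the nonlinear Kolmogorov equation. We give a simpler proof under the same hypotheses. Differentiability comes from one linear equation and one passage to the limit, for a larger range of exponents. The process $Z$ is identified without Malliavin calculus, by switching off one component of the noise.
\end{abstract}

\section{Introduction}

This paper deals with the backward stochastic differential equation (BSDE)
\begin{equation}\label{back}
dY_s=-\psi(s,X_s,Y_s,Z_s)\,ds+Z_s\,dW_s,\qquad Y_T=\phi(X_T),
\end{equation}
in a Hilbert space $K$. The noise $W$ is a cylindrical Wiener process, and $X$ is the mild solution, in a second Hilbert space $H$, of
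\begin{equation}\label{forw}
dX_s=\big(AX_s+F(s,X_s)\big)\,ds+G(s,X_s)\,dW_s,\quad s\in[t,T],\qquad X_t=x.
\end{equation}
We write $(X,Y,Z)(s,t,x)$ for the solution. When $K=\R$, the system is associated with the nonlinear Kolmogorov equation
\begin{equation}\label{kolm}
\partial_tu+\m L_tu+\psi(t,x,u,G^*\nabla_xu)=0,\qquad u(T,\cdot)=\phi,
\end{equation}
where formally $\m L_tu=\frac12{\rm Trace}(GG^*\nabla_x^2u)+\<Ax+F,\nabla_xu\>$.

For Lipschitz generators this connection is due to Pardoux and Peng \cite{PP2} in finite dimension and to Fuhrman and Tessitore \cite{FT} in Hilbert spaces. Briand and Confortola \cite{BC} allowed $\psi$ to be monotone in $y$, with polynomial growth. They showed that $(Y,Z)$ is G\^ateaux differentiable in the data \cite[Propositions 3.3 and 4.3]{BC}. They then proved \cite[Theorem 5.3]{BC} that \eqref{kolm} has exactly one mild solution, namely $u(t,x)=Y(t,t,x)$, and that
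\begin{equation}\label{ident}
Y_s=u(s,X_s),\qquad Z_s=G(s,X_s)^*\nabla_xu(s,X_s).
\end{equation}
Our purpose is a simpler proof of these three results, which are Propositions \ref{diff} and \ref{system} and Theorem \ref{main} below. There are two simplifications.

\smallskip
The first and principal one concerns the formula for $Z$. In finite dimension one can expand $u(s+\delta,X_{s+\delta})$ to first order around $X_s$. Here this fails, because $X_{s+\delta}-X_s$ need not be of order $\sqrt\delta$. The proof in \cite{BC} therefore invokes the joint quadratic variation formula \cite[Lemma 6.3]{FT}, which rests on the Malliavin differentiability of $X$ and on Skorohod integrals. The other methods known to us have been used under stronger assumptions. For additive noise one can perturb the drift and apply Girsanov's theorem in the manner of Bismut, see \cite{Ma} and also \cite{ABM}. The chain rule of Fabbri and Russo \cite{FR} requires a Hilbert--Schmidt diffusion coefficient and a gradient that is continuous with values in $D(A^*)$.

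We keep the first order expansion and change its base point. Let $\tX$ solve \eqref{forw} with one component $We$ of the noise switched off after time $s$, and let $\Delta$ be the increment of that component on $[s,s+\delta]$. Then $\tX$ is independent of $\Delta$. The irregular terms cancel in $X-\tX$, and It\^o's isometry gives, for almost every $s$,
$$
X_{s+\delta}-\tX_{s+\delta}=G(s,X_s)e\,\Delta+o(\sqrt\delta)\qquad\text{in }L^2 .
$$
The formula for $Z$ follows at once (Lemma \ref{switch}).

The second simplification concerns differentiability. In \cite{BC} one proves in turn continuity, convergence of the difference quotients and continuity of the derivative. The last two steps each involve three remainders and a uniform integrability argument. We write every increment of the solution map $\Phi$ exactly as $\Phi(b)-\Phi(a)=\Lambda(a,b)(b-a)$, where $\Lambda(a,b)$ solves a linear BSDE. All the conclusions then follow from one bound and one limit for $\Lambda$. By a stopping argument, the single remainder only has to vanish in probability, so its moments are never estimated. This also removes the extra restriction on the exponents in \cite{BC}.

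\smallskip
Several ingredients are borrowed. Recovering $Z_s$ from $\delta^{-1}\E[Y_{s+\delta}\Delta\,|\,\m F_s]$, and subtracting a term independent of $\Delta$, is how $Z$ is bounded in finite dimension in \cite{FI,FIP}. Modifying the noise on a time interval is akin to the decoupling of Geiss and Ylinen \cite{GY}. The factorization of increments is Hadamard's lemma, as used for ordinary differential equations \cite[Chapter V]{Ha}, or Carath\'eodory's form of the derivative; averaged coefficients also appear in \cite{BC}. The stopping argument is the one behind Lenglart's inequality. The final deduction of Theorem \ref{main} from the formula for $Z$ follows \cite{FT,BC}.

Apart from textbook analysis and stochastic calculus, we quote two results: solvability of Lipschitz BSDEs, and the basic properties of the forward equation (Proposition \ref{forward}). For monotone BSDEs, \cite{BC} takes existence and the a priori estimate from the finite dimensional paper \cite{BDHPS}. We include short proofs in Hilbert space. A reader who grants these facts may skip the proofs of Lemma \ref{apriori}(i) and Lemma \ref{exist}.

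Section \ref{sec-not} fixes the notation. Section \ref{sec-diff} treats differentiability with respect to the data, and Section \ref{sec-fb} applies it to \eqref{back}--\eqref{forw}. Section \ref{sec-pde} identifies $Z$ and solves \eqref{kolm}.

\section{Notations}\label{sec-not}

\subsection{Spaces and processes}

The Hilbert spaces $\Xi$, $H$, $K$ are real and separable, and $L_2(\Xi,K)$ stands for the Hilbert--Schmidt operators. We identify $L_2(\Xi,\R)$ with $\Xi$. The process $W$ is a cylindrical Wiener process on $\Xi$, with augmented natural filtration $(\m F_t)_{t\in[0,T]}$. The norm of $L^p(\Omega)=L^p(\Omega,\m F_T,\P)$ is $\|\cdot\|_p$. For a process $Y$, the random variables $|Y|_1$, $|Y|_2$, $|Y|_\infty$ are the $L^1$, $L^2$ and supremum norms of its path.

We denote by $\m S^p(K)$ the space of continuous adapted processes with $\|Y\|_{\infty,p}:=\|\,|Y|_\infty\|_p<\infty$. The Banach space $\m K^p$ consists of the pairs $(Y,Z)$, with $Y\in\m S^p(K)$ and $Z$ predictable in $L_2(\Xi,K)$, such that
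$$
\|(Y,Z)\|_p:=\big\|\,|Y|_\infty+|Z|_2\big\|_p<\infty .
$$
Constants $C$ may change from line to line. They may depend on $T$, on the exponents, and on the data in the hypotheses. Results stated on $[0,T]$ hold equally on $[s,T]$.

\subsection{The class $\m G$}

Let $E$, $E'$ be Banach spaces. As in \cite{FT}, $\m G^1(E,E')$ is the set of continuous, G\^ateaux differentiable maps $\Phi$ such that $a\mapsto\nabla\Phi(a)h$ is continuous for each $h$. For such maps, $\nabla\Phi(a)h$ is jointly continuous in $(a,h)$ by the uniform boundedness principle, and
\begin{equation}\label{mean}
\Phi(b)-\Phi(a)=\int_0^1\nabla\Phi\big(a+\alpha(b-a)\big)(b-a)\,d\alpha .
\end{equation}
These two facts give the chain rule in $\m G^1$. Integrals of operators are always taken in the strong sense. The class $\m G^{0,1}([0,T]\times E,E')$ is defined in the same way, with derivatives in $a$ only and continuity in $(t,a)$. A continuous map on a product space whose partial G\^ateaux derivatives are strongly continuous belongs to $\m G^1$, by \eqref{mean} in each variable. Thus the class $\m G^{1,1,1}$ of \cite{BC} is $\m G^1$.

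\begin{lemma}\label{slope}
Let $\Phi:E\to E'$ satisfy $\Phi(b)-\Phi(a)=\Lambda(a,b)(b-a)$, where the operators $\Lambda(a,b)\in L(E,E')$ are uniformly bounded for $a,b$ in bounded sets. Suppose that
\begin{equation}\label{diag}
\Lambda(a_k,b_k)h\to\Lambda(a,a)h\qquad\text{whenever } a_k\to a,\ b_k\to a,\ h\in E .
\end{equation}
Then $\Phi\in\m G^1(E,E')$ and $\nabla\Phi(a)=\Lambda(a,a)$.
\end{lemma}

\begin{proof}
The map $\Phi$ is locally Lipschitz, and $\ep^{-1}(\Phi(a+\ep h)-\Phi(a))=\Lambda(a,a+\ep h)h\to\Lambda(a,a)h$. The case $b_k=a_k$ of \eqref{diag} is the continuity of the derivative.
\end{proof}

\section{Differentiability of BSDEs}\label{sec-diff}

The assumptions on the generator are those of \cite{BC}.

\begin{hypothesis}\label{Hpsi}
The map $\psi:[0,T]\times H\times K\times L_2(\Xi,K)\to K$ is Borel. For some $m,n,c,L\ge0$, $\mu\in\R$ and $q\in L^1(0,T)$, and all values of the variables:
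\begin{description}
\item[(i)] $\psi$ is $L$-Lipschitz in $z$;
\item[(ii)] $\psi$ is $\mu$-monotone in $y$, that is, $\<y-y',\psi(s,x,y,z)-\psi(s,x,y',z)\>\le\mu|y-y'|^2$;
\item[(iii)] $\psi(s,\cdot)\in\m G^1(H\times K\times L_2(\Xi,K),K)$;
\item[(iv)] $|\nabla_x\psi(s,x,y,z)|+|\nabla_y\psi(s,x,y,z)|\le q(s)+c(|x|^m+|y|^n+|z|^2)$;
\item[(v)] $\psi(\cdot,0,0,0)$ is integrable on $(0,T)$.
\end{description}
\end{hypothesis}

We may take $\mu\ge0$ and $q\ge0$. By \eqref{mean},
\begin{equation}\label{growth}
|\psi(s,x,y,z)|\le|\psi(s,0,0,0)|+L|z|+(|x|+|y|)\big(q(s)+c|x|^m+c|y|^n\big).
\end{equation}

\subsection{Estimates and solvability}

Part (i) of the next lemma is the standard estimate \cite[Proposition 3.2]{BDHPS}. Part (ii) is the form in which we use it to take limits.

\begin{lemma}\label{apriori}
Let $p>1$ and let $Y\in\m S^p(K)$ satisfy $dY_s=-f_s\,ds+Z_s\,dW_s$ and
\begin{equation}\label{onesided}
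\<Y_s,f_s\>\le|Y_s|\big(g_s+\mu|Y_s|+L|Z_s|\big),
\end{equation}
where $f$, $Z$ and $g\ge0$ are predictable and $|f|_1+|Z|_2+|g|_1<\infty$ a.s. Put $\eta=|Y_T|+|g|_1$.
\begin{description}
\item[(i)] $\|(Y,Z)\|_p\le C\|\eta\|_p$. If $\eta$ is bounded by a constant $M$, then $|Y|_\infty\le CM$.
\item[(ii)] For $1<\rho<p$ and $\ep>0$,
$$
\|(Y,Z)\|_\rho\le C\ep+C\,\|(Y,Z)\|_p\;\P(\eta>\ep)^{1/\rho-1/p}.
$$
\end{description}
The constants depend only on $p$, $\rho$, $T$, $\mu$ and $L$.
\end{lemma}

\begin{proof}
\textbf{(i)} Assume $\eta\in L^p$, and fix $1<\theta<\min(p,2)$. Let $V=(|Y|^2+\ep^2)^{1/2}$, $U=V+\int_0^\cdot g_s\,ds$ and $w=Z^*Y/V$. Then $|w|\le|Z|$ and $|Y|\le V\le U$. By It\^o's formula and \eqref{onesided}, $U$ has martingale part $\int\<w,dW\>$ and drift at least $-\mu U-L|Z|+(|Z|^2-|w|^2)/(2U)$. Hence the drift of $U^\theta$ is at least
$$
\theta U^{\theta-2}\Big(-\mu U^2-LU|Z|+\frac{\theta-1}2|Z|^2\Big)\ge-\lambda U^\theta,\qquad\lambda=\theta\mu+\frac{\theta L^2}{2(\theta-1)} .
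$$
So $e^{\lambda t}U_t^\theta$ is a local submartingale with integrable supremum, and thus a submartingale. Letting $\ep\to0$ gives $|Y_t|^\theta\le e^{\lambda T}\E[\eta^\theta\,|\,\m F_t]$. This proves the second assertion, and Doob's inequality in $L^{p/\theta}$ gives $\|Y\|_{\infty,p}\le C\|\eta\|_p$.

Next let $\sigma\le T$ be a stopping time for which $I=\int_0^\sigma|Z_s|^2ds$ is bounded. It\^o's formula for $|Y|^2$ and \eqref{onesided} give $I\le C(|Y|_\infty^2+\eta^2)+4|\int_0^\sigma\<Y,Z\,dW\>|$. By the Burkholder--Davis--Gundy and Young inequalities,
$$
\E I^{p/2}\le C\E\eta^p+C\E\big[|Y|_\infty^{p/2}I^{p/4}\big]\le C\E\eta^p+\tfrac12\E I^{p/2}.
$$
Now let $\sigma$ increase to $T$.

\smallskip
\textbf{(ii)} Let $B=\{\eta>\ep\}$ and $\tau=T\wedge\inf\{t:\int_0^tg_s\,ds>\ep\}$. The stopped pair $(Y_{\cdot\wedge\tau},Z\one_{[0,\tau]})$ satisfies the assumptions with $g\one_{[0,\tau]}$, and it equals $(Y,Z)$ outside $B$. Moreover $|Y_\tau|+\int_0^\tau g_s\,ds\le\ep+|Y|_\infty\one_B$. So (i) with exponent $\rho$ gives
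$$
\|(Y,Z)\|_\rho\le C\ep+C\big\|(|Y|_\infty+|Z|_2)\one_B\big\|_\rho ,
$$
and H\"older's inequality concludes.
\end{proof}

Call a predictable random function $f(s,y,z)$ \emph{admissible} if it is $\mu$-monotone in $y$, $L$-Lipschitz in $z$, and
\begin{equation}\label{adm}
|f(s,0,0)|\le\ell_s,\qquad|f(s,y,z)-f(s,y',z)|\le\big(\ell_s+c(|y|^n+|y'|^n+|z|^2)\big)|y-y'|
\end{equation}
for some predictable $\ell\ge1$ with $|\ell|_1<\infty$ a.s. By BSDE$(\xi,f)$ we mean the equation
$$
Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)\,ds-\int_t^TZ_s\,dW_s,\qquad t\in[0,T].
$$
Suppose that $(Y,Z)$ and $(Y',Z')$ in $\m K^p$ solve BSDE$(\xi,f)$ and BSDE$(\xi',f')$, with $f,f'$ admissible. Adding and subtracting $f'(s,Y_s,Z_s)$ shows that Lemma \ref{apriori} applies to their difference, with
\begin{equation}\label{eta}
\eta=|\xi-\xi'|+\int_0^T|(f-f')(s,Y_s,Z_s)|\,ds .
\end{equation}

We use the following classical fact (\cite{PP1}, and \cite[Section 4]{FT} in Hilbert spaces). If $f$ is predictable and uniformly Lipschitz in $(y,z)$, and $\xi$ and $f(\cdot,0,0)$ are bounded, then BSDE$(\xi,f)$ has a solution in $\m K^2$. Admissible generators reduce to this case by truncation, in the spirit of \cite{BrCa,BDHPS}.

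\begin{lemma}\label{exist}
Let $f$ be admissible, $p>1$, and $\eta_0=|\xi|+|f(\cdot,0,0)|_1\in L^p$. Then BSDE$(\xi,f)$ has a unique solution in $\m K^p$, and its norm is at most $C\|\eta_0\|_p$.
\end{lemma}

\begin{proof}
Uniqueness and the bound follow from Lemma \ref{apriori}(i). Let $\pi_j$ be the projection onto the centered ball of radius $j$, and consider the admissible generator $f_j(s,y,z)=\one_{\{\ell_s\le j\}}f(s,y,\pi_jz)$. The generator $f_j(s,\pi_Ry,z)$ is Lipschitz, so its BSDE with terminal value $\pi_j\xi$ has a solution. Since $y$ is a positive multiple of $\pi_Ry$, this solution satisfies \eqref{onesided} with $g=|f_j(\cdot,0,0)|\le j$. Its first component is therefore bounded independently of $R$. Taking $R$ large, we obtain a solution $(Y^j,Z^j)$ of BSDE$(\pi_j\xi,f_j)$, and $\|(Y^j,Z^j)\|_p\le C\|\eta_0\|_p$.

Put $f_\infty=f$. For $1\le j\le k\le\infty$,
\begin{equation}\label{trunc}
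|(f_j-f_k)(s,y,z)|\le L|z|^2/j+C(1+|y|^{n+1})\,\ell_s\one_{\{\ell_s>j\}} .
\end{equation}
Indeed, if $\ell_s\le j$ we use $|\pi_jz-\pi_kz|\le|z|^2/j$. Otherwise we use $|f_k(s,y,z)|\le|f(s,y,0)|+L|z|$ and $|z|\le\ell_s+|z|^2/j$.

By \eqref{trunc} and the bound in $\m K^p$, the quantity \eqref{eta} for the indices $j\le k$ tends to $0$ in probability as $j\to\infty$, uniformly in $k$. By Lemma \ref{apriori}(ii), $(Y^j,Z^j)$ converges in $\m K^\rho$ for $1<\rho<p$. The limit $(Y,Z)$ lies in $\m K^p$ by Fatou's lemma. Finally, \eqref{trunc} with $k=\infty$, \eqref{adm} and the Lipschitz property in $z$ give $|f_j(\cdot,Y^j,Z^j)-f(\cdot,Y,Z)|_1\to0$ in probability. Hence $(Y,Z)$ is a solution.
\end{proof}

\subsection{Dependence on the data}

For $p>1$ let $\m X^p=\m S^{p(m+1)}(H)\times L^p(\Omega;K)$. If $a=(X,\xi)\in\m X^p$, the generator $f(s,y,z)=\psi(s,X_s,y,z)$ is admissible. Let $\Phi(a)=(Y,Z)$ be the solution of BSDE$(\xi,f)$, and put $\Theta^a=(X,Y,Z)$. Lemma \ref{exist} and \eqref{growth} give
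\begin{equation}\label{bound}
\|\Phi(a)\|_p\le CM(a),\qquad M(a):=1+\|\xi\|_p+\|X\|_{\infty,p(m+1)}^{m+1}.
\end{equation}

\begin{proposition}\label{diff}
Assume Hypothesis \ref{Hpsi}. Let $\kappa=\max(2,n)$, $p>p_*:=\kappa+\frac1{m+1}$ and $r=p/p_*$.
\begin{description}
\item[(a)] The map $\Phi:\m X^p\to\m K^r$ is Lipschitz on bounded sets.
\item[(b)] We have $\Phi\in\m G^1(\m X^p,\m K^\rho)$ for every $\rho\in(1,r)$. For $h=(N,\zeta)\in\m X^p$, the derivative $\nabla\Phi(a)h$ is the unique solution $(U,V)\in\m K^r$ of
\begin{equation}\label{linear}
U_t=\zeta+\int_t^T\big(\nabla_x\psi(s,\Theta^a_s)N_s+\nabla_y\psi(s,\Theta^a_s)U_s+\nabla_z\psi(s,\Theta^a_s)V_s\big)ds-\int_t^TV_s\,dW_s,
\end{equation}
and
\begin{equation}\label{derbound}
\|\nabla\Phi(a)h\|_r\le C\big(\|\zeta\|_p+M(a)^\kappa\|N\|_{\infty,p(m+1)}\big).
\end{equation}
\end{description}
\end{proposition}

\begin{proof}
\textbf{(a)} For $a=(X,\xi)$ and $b$ in $\m X^p$, set
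$$
S^{a,b}_s=\int_0^1\nabla\psi\big(s,\Theta^a_s+\alpha(\Theta^b_s-\Theta^a_s)\big)\,d\alpha,\qquad\ell^a_s=q(s)+c\big(|X_s|^m+|Y_s|^n+|Z_s|^2\big),
$$
where $\nabla\psi$ is the derivative in $(x,y,z)$. The linear map $S^{a,b}_s$ inherits from $\psi$ the $\mu$-monotonicity in $y$ and the bound
\begin{equation}\label{Sbound}
|S^{a,b}_s(x,y,z)|\le(\ell^a_s+\ell^b_s)(|x|+|y|)+L|z| .
\end{equation}
Thus, for $h=(N,\zeta)$, the generator $f^{a,b}(s,y,z)=S^{a,b}_s(N_s,y,z)$ is admissible. By \eqref{bound} we have $\|\,|\ell^a|_1\|_{p/\kappa}\le CM(a)^\kappa$, and by definition $\frac1r=\frac\kappa p+\frac1{p(m+1)}$. H\"older's inequality and Lemma \ref{exist} show that BSDE$(\zeta,f^{a,b})$ has a unique solution $\Lambda(a,b)h\in\m K^r$. It is linear in $h$, and
\begin{equation}\label{Lbound}
\|\Lambda(a,b)h\|_r\le C\Big(\|\zeta\|_p+\big(M(a)^\kappa+M(b)^\kappa\big)\|N\|_{\infty,p(m+1)}\Big).
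\end{equation}
By \eqref{mean}, $\psi(s,\Theta^b_s)-\psi(s,\Theta^a_s)=S^{a,b}_s(\Theta^b_s-\Theta^a_s)$. So $\Phi(b)-\Phi(a)$ solves this linear BSDE with $h=b-a$, that is,
$$
\Phi(b)-\Phi(a)=\Lambda(a,b)(b-a).
$$
Together with \eqref{Lbound}, this proves (a).

\smallskip
\textbf{(b)} For $b=a$ the linear BSDE is \eqref{linear}, and \eqref{Lbound} is \eqref{derbound}. By Lemma \ref{slope}, only \eqref{diag} in $\m K^\rho$ remains to be checked. Arguing by subsequences, we may assume that $\sum_k(\|a_k-a\|+\|b_k-a\|)<\infty$. Write $\Theta^{a_k}=(X^k,Y^k,Z^k)$. By (a), almost surely,
$$
\sum_k\big(|X^k-X|_\infty+|Y^k-Y|_\infty+|Z^k-Z|_2\big)<\infty .
$$
Hence, almost surely, $\Theta^{a_k}_s\to\Theta^a_s$ for a.e.\ $s$, and $\sup_k\ell^{a_k}\in L^1(0,T)$. The same holds for $b_k$. Let $(U,V)=\Lambda(a,a)h$. Strong continuity of $\nabla\psi(s,\cdot)$, the bound \eqref{Sbound} and dominated convergence on $[0,T]$ give
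$$
\eta_k:=\int_0^T\big|(S^{a_k,b_k}_s-S^{a,a}_s)(N_s,U_s,V_s)\big|\,ds\longrightarrow0\qquad\text{a.s.}
$$
Now $\eta_k$ is the quantity \eqref{eta} for the difference $\Lambda(a,a)h-\Lambda(a_k,b_k)h$, which is bounded in $\m K^r$ by \eqref{Lbound}. By Lemma \ref{apriori}(ii), this difference tends to $0$ in $\m K^\rho$.
\end{proof}

\begin{remark}
In \cite[Proposition 3.3]{BC}, part (b) is obtained for $p>p_*+\max(np_*,2)$ and $\rho=r\min\big(\frac1{n+1},\frac{p_*}{2+p_*}\big)$. This $\rho$ lies in $(1,r)$, so that statement is contained in Proposition \ref{diff}.
\end{remark}

\section{The forward-backward system}\label{sec-fb}

\subsection{The forward equation}

\begin{hypothesis}\label{Hforw}
There are $L>0$ and $\gamma\in[0,1/2)$ such that, for $s>0$, $t\in[0,T]$ and $x,y\in H$:
\begin{description}
\item[(i)] $A$ generates a strongly continuous semigroup $e^{sA}$ on $H$;
\item[(ii)] $F:[0,T]\times H\to H$ is measurable, $L$-Lipschitz in $x$, and $|F(t,x)|\le L(1+|x|)$;
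\item[(iii)] $G:[0,T]\times H\to L(\Xi,H)$ has $Ge$ measurable for each $e\in\Xi$, $|G(t,x)|\le L(1+|x|)$, and
$$
|e^{sA}G(t,x)|_{L_2}\le Ls^{-\gamma}(1+|x|),\qquad|e^{sA}(G(t,x)-G(t,y))|_{L_2}\le Ls^{-\gamma}|x-y|;
$$
\item[(iv)] $F(t,\cdot)\in\m G^1(H,H)$ and $e^{sA}G(t,\cdot)\in\m G^1(H,L_2(\Xi,H))$.
\end{description}
\end{hypothesis}

Equation \eqref{forw} is read in the mild form
\begin{equation}\label{mild}
X_\tau=e^{(\tau-t)A}x+\int_t^\tau e^{(\tau-\sigma)A}F(\sigma,X_\sigma)\,d\sigma+\int_t^\tau e^{(\tau-\sigma)A}G(\sigma,X_\sigma)\,dW_\sigma,\quad\tau\in[t,T],
\end{equation}
and we set $X_\tau=x$ for $\tau<t$. Like \cite{BC}, we take the following from \cite[Section 3]{FT}.

\begin{proposition}\label{forward}
Let $p\ge2$. Under Hypothesis \ref{Hforw}(i)--(iii), equation \eqref{mild} has a unique continuous adapted solution, and $\|X(\cdot,t,x)\|_{\infty,p}\le C(1+|x|)$. If (iv) also holds, then $(t,x)\mapsto X(\cdot,t,x)$ is in $\m G^{0,1}([0,T]\times H,\m S^p(H))$, and $\|\nabla_xX(\cdot,t,x)h\|_{\infty,p}\le C|h|$.
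\end{proposition}

Since $2\gamma<1$, It\^o's isometry shows that the right side of \eqref{mild} is a contraction for the norm $\sup_\tau e^{-\lambda\tau}\|X_\tau\|_2$ when $\lambda$ is large. So $X$ is the limit of the Picard iterates started at $0$. In particular $X(\cdot,t,x)$ is adapted to the increments of $W$ after time $t$.

\subsection{The backward equation}

\begin{hypothesis}\label{Hphi}
$\phi\in\m G^1(H,K)$ and $|\nabla\phi(x)|\le C(1+|x|^m)$.
\end{hypothesis}

Using the same $m$ as in Hypothesis \ref{Hpsi} is no restriction, since both exponents can be increased. Hypotheses \ref{Hpsi}--\ref{Hphi} are in force from now on. The solution of \eqref{back} is
$$
(Y,Z)(\cdot,t,x)=\Phi(a(t,x)),\qquad a(t,x)=\big(X(\cdot,t,x),\phi(X(T,t,x))\big).
$$

\begin{proposition}\label{system}
For every $p>1$, the map $(t,x)\mapsto(Y,Z)(\cdot,t,x)$ is in $\m G^{0,1}([0,T]\times H,\m K^p)$. Its derivative in a direction $h\in H$ solves \eqref{linear} with $a=a(t,x)$, $N=\nabla_xX(\cdot,t,x)h$ and $\zeta=\nabla\phi(X(T,t,x))N_T$. Moreover
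$$
\|\nabla_x(Y,Z)(\cdot,t,x)h\|_p\le C|h|\big(1+|x|^{(m+1)\kappa}\big).
$$
\end{proposition}

\begin{proof}
Fix $p_1>pp_*$ and let $p_2=2p_1(m+1)$. For $\chi,\chi',\nu\in L^{p_2}(\Omega;H)$, the variable $\int_0^1\nabla\phi(\chi+\alpha(\chi'-\chi))\nu\,d\alpha$ has $L^{2p_1}$ norm at most $C(1+\|\chi\|_{p_2}^m+\|\chi'\|_{p_2}^m)\|\nu\|_{p_2}$. It depends continuously on $(\chi,\chi')$ in probability, hence in $L^{p_1}$. By Lemma \ref{slope}, $\chi\mapsto\phi(\chi)$ is in $\m G^1(L^{p_2},L^{p_1})$. By Proposition \ref{forward} and the chain rule, $a\in\m G^{0,1}([0,T]\times H,\m X^{p_1})$.

Now apply Proposition \ref{diff} with exponent $p_1$ and $\rho=p$. The estimate follows from \eqref{derbound}, because $M(a(t,x))\le C(1+|x|^{m+1})$, $\|N\|_{\infty,p_1(m+1)}\le C|h|$ and $\|\zeta\|_{p_1}\le C|h|(1+|x|^m)$.
\end{proof}

Let $\Gpol$ be the set of $v\in\m G^{0,1}([0,T]\times H,K)$ such that $|\nabla_xv(t,x)|\le C(1+|x|^d)$ for some $C$ and $d$. Such a $v$ has polynomial growth itself, uniformly in $t$. For Borel $\varphi:H\to\R$ of polynomial growth, put $P_{t,\tau}[\varphi](x)=\E\,\varphi(X(\tau,t,x))$. We record the usual Markov identities.

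\begin{lemma}\label{markov}
The function $u(t,x)=Y(t,t,x)$ is deterministic and belongs to $\Gpol$. For $X=X(\cdot,t,x)$ and $t\le s\le\tau\le T$, almost surely,
$$
Y(s,t,x)=u(s,X_s),\qquad\E[\varphi(X_\tau)\,|\,\m F_s]=P_{s,\tau}[\varphi](X_s).
$$
\end{lemma}

\begin{proof}
On $[t,T]$ the BSDE can be solved in the filtration of the increments of $W$ after $t$. By uniqueness, $Y(t,t,x)$ is deterministic. The map $(t,Y)\mapsto\E Y_t$ is continuous on $[0,T]\times\m S^2(K)$, and linear of norm at most $1$ in $Y$. So $u\in\Gpol$ by Proposition \ref{system}.

Choose $\m F_s$-measurable $\chi_k$ with finitely many values, converging to $X_s$ in every $L^p$. On $[s,T]$, let $(X^k,Y^k,Z^k)$ equal $(X,Y,Z)(\cdot,s,y)$ on the event $\{\chi_k=y\}$. This triple solves the system started from $\chi_k$ at time $s$. Since $X(\cdot,s,y)$ is independent of $\m F_s$ and Lipschitz in $y$ as an element of $\m S^p(H)$,
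$$
Y^k_s=u(s,\chi_k),\qquad\E[\varphi(X^k_\tau)\,|\,\m F_s]=P_{s,\tau}[\varphi](\chi_k),\qquad\|X^k-X^j\|_{\infty,p}\le C\|\chi_k-\chi_j\|_p .
$$
The limit of $X^k$ solves the forward equation started from $X_s$, so it equals $X$ on $[s,T]$ by uniqueness. By Proposition \ref{diff}(a), $Y^k_s\to Y(s,t,x)$. Both identities follow in the limit. The second is obtained first for bounded Lipschitz $\varphi$, and then in general by a monotone class argument and truncation.
\end{proof}

\section{Application to the nonlinear Kolmogorov equation}\label{sec-pde}

In this section $K=\R$.

\begin{definition}
A \emph{mild solution} of \eqref{kolm} is a function $v\in\Gpol$ such that, for all $(t,x)$,
\begin{equation}\label{mildsol}
v(t,x)=P_{t,T}[\phi](x)+\int_t^TP_{t,\tau}[\Psi^v(\tau,\cdot)](x)\,d\tau,
\end{equation}
where $\Psi^v(\tau,x)=\psi\big(\tau,x,v(\tau,x),G(\tau,x)^*\nabla_xv(\tau,x)\big)$.
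\end{definition}

This is \cite[Definition 5.1]{BC}. For $v\in\Gpol$ the function $\Psi^v$ is Borel, and by \eqref{growth}
\begin{equation}\label{Psibound}
|\Psi^v(\tau,x)|\le k(\tau)(1+|x|^{d'})\qquad\text{for some }k\in L^1(0,T),\ d'\ge0 .
\end{equation}

\begin{theorem}\label{main}
Under Hypotheses \ref{Hpsi}, \ref{Hforw} and \ref{Hphi}, the function $u(t,x)=Y(t,t,x)$ is the unique mild solution of \eqref{kolm}. For each $(t,x)$, almost surely,
\begin{align*}
Y(s,t,x)&=u(s,X(s,t,x))&&\text{for all }s\in[t,T],\\
Z(s,t,x)&=G(s,X(s,t,x))^*\nabla_xu(s,X(s,t,x))&&\text{for a.e. }s\in[t,T].
\end{align*}
\end{theorem}

Existence and uniqueness both come from the next lemma. It replaces \cite[Lemma 6.3]{FT} in the only case that is needed, where $v(\cdot,X)$ is already known to be an It\^o process. Its proof does not use the differentiability of $F$ or $G$.

\begin{lemma}\label{switch}
Let $X=X(\cdot,t,x)$ and $v\in\Gpol$. Suppose that
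\begin{equation}\label{ito}
v(s,X_s)=v(t,x)-\int_t^sf_\tau\,d\tau+\int_t^sZ_\tau\,dW_\tau,\qquad s\in[t,T],
\end{equation}
where $f$ and $Z$ are predictable and $\int_t^T(\|f_\tau\|_2+\|Z_\tau\|_2^2)\,d\tau<\infty$. Then $Z_s=G(s,X_s)^*\nabla_xv(s,X_s)$ holds $ds\otimes d\P$-almost everywhere.
\end{lemma}

\begin{proof}
Fix a unit vector $e\in\Xi$, and put $\beta_\tau=W_\tau e$ and $g_\tau=G(\tau,X_\tau)e$. Note that $\|g_\tau\|_2$ is bounded. By Lebesgue's differentiation theorem for Bochner integrals, almost every $s\in(t,T)$ satisfies
\begin{equation}\label{leb}
\int_s^{s+\delta}\big(\|f_\tau-f_s\|_2+\|Z_\tau-Z_s\|_2+\|g_\tau-g_s\|_2^2\big)\,d\tau=o(\delta),\qquad\delta\downarrow0 .
\end{equation}
Fix such an $s$ and let $\Delta=\beta_{s+\delta}-\beta_s$. We compute in two ways the limit in $L^1$ of
$$
J_\delta=\delta^{-1}\,\E\big[v(s+\delta,X_{s+\delta})\,\Delta\,\big|\,\m F_s\big].
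$$
The first way is immediate. By \eqref{ito}, \eqref{leb} and $\|\Delta\|_2=\sqrt\delta$,
\begin{equation}\label{first}
J_\delta=\delta^{-1}\,\E\Big[\int_s^{s+\delta}\<Z_\tau,e\>\,d\tau-\Delta\int_s^{s+\delta}f_\tau\,d\tau\,\Big|\,\m F_s\Big]\longrightarrow\<Z_s,e\> .
\end{equation}

\emph{Switching off $\beta$.} Let $\Pi$ be the orthogonal projection onto $e^\perp$. Let $\tX$ solve \eqref{mild} with $G(\sigma,\cdot)$ replaced by $G(\sigma,\cdot)\Pi$ for $\sigma>s$. The new coefficient satisfies Hypothesis \ref{Hforw}(iii), so $\tX$ lies in every $\m S^p(H)$, and $\tX=X$ on $[t,s]$. The Picard iterates of $\tX$, and hence $\tX$ itself, are measurable for the $\sigma$-field generated by $\m F_s$ and the processes $We'$ with $e'\perp e$. This $\sigma$-field is independent of $\Delta$. Therefore
\begin{equation}\label{zero}
\E\big[v(s+\delta,\tX_{s+\delta})\,\Delta\,\big|\,\m F_s\big]=0 .
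\end{equation}

\emph{The difference $D=X-\tX$.} For $\tau\ge s$ we have $D_\tau=\int_s^\tau e^{(\tau-\sigma)A}g_\sigma\,d\beta_\sigma+R_\tau$, where
$$
R_\tau=\int_s^\tau e^{(\tau-\sigma)A}\big(F(\sigma,X_\sigma)-F(\sigma,\tX_\sigma)\big)d\sigma+\int_s^\tau e^{(\tau-\sigma)A}\big(G(\sigma,X_\sigma)-G(\sigma,\tX_\sigma)\big)\Pi\,dW_\sigma .
$$
Let $w(\delta)=\sup_{s\le\tau\le s+\delta}\|D_\tau\|_2$, which is finite. It\^o's isometry and Hypothesis \ref{Hforw} give
$$
\sup_{s\le\tau\le s+\delta}\|R_\tau\|_2\le C\delta^{1/2-\gamma}w(\delta),\qquad w(\delta)\le C\sqrt\delta+C\delta^{1/2-\gamma}w(\delta).
$$
Since $\gamma<1/2$, it follows that $w(\delta)=O(\sqrt\delta)$ and $\|R_{s+\delta}\|_2=o(\sqrt\delta)$. Also,
$$
\Big\|\int_s^{s+\delta}\big(e^{(s+\delta-\sigma)A}g_\sigma-g_s\big)d\beta_\sigma\Big\|_2^2\le C\int_s^{s+\delta}\|g_\sigma-g_s\|_2^2\,d\sigma+2\delta\sup_{0\le\sigma\le\delta}\|e^{\sigma A}g_s-g_s\|_2^2 .
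$$
The right side is $o(\delta)$, by \eqref{leb}, strong continuity of the semigroup and dominated convergence. Thus
\begin{equation}\label{expansion}
\|D_{s+\delta}-g_s\Delta\|_2=o(\sqrt\delta).
\end{equation}

\emph{The second limit.} By \eqref{mean}, $v(s+\delta,X_{s+\delta})-v(s+\delta,\tX_{s+\delta})=Q_\delta D_{s+\delta}$, where
$$
Q_\delta=\int_0^1\nabla_xv\big(s+\delta,\tX_{s+\delta}+\alpha D_{s+\delta}\big)\,d\alpha,\qquad|Q_\delta|\le C\big(1+|X|_\infty^d+|\tX|_\infty^d\big).
$$
Here $Q_0=\nabla_xv(s,X_s)$. The paths are continuous and $\nabla_xv$ is strongly continuous, so $Q_\delta g_s\to Q_0g_s$ almost surely. By dominated convergence this also holds in $L^2$. From \eqref{zero} and $\E[\Delta^2\,|\,\m F_s]=\delta$ we get
$$
J_\delta-Q_0g_s=\delta^{-1}\,\E\big[Q_\delta(D_{s+\delta}-g_s\Delta)\,\Delta+(Q_\delta g_s-Q_0g_s)\,\Delta^2\,\big|\,\m F_s\big].
$$
By H\"older's inequality and \eqref{expansion},
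$$
\|J_\delta-Q_0g_s\|_1\le C\delta^{-1/2}\|Q_\delta\|_4\,\|D_{s+\delta}-g_s\Delta\|_2+C\|Q_\delta g_s-Q_0g_s\|_2\longrightarrow0 .
$$
Comparing with \eqref{first}, we find $\<Z_s,e\>=\nabla_xv(s,X_s)G(s,X_s)e$ almost surely, for a.e.\ $s$. It remains to let $e$ run through an orthonormal basis of $\Xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $(t,x)$ and write $(X,Y,Z)$ for $(X,Y,Z)(\cdot,t,x)$.

\emph{(a) Existence.} By Lemma \ref{markov}, $u\in\Gpol$ and $Y_s=u(s,X_s)$. Both processes are continuous, so this holds for all $s$ simultaneously. Thus \eqref{ito} holds for $u$ with $f_s=\psi(s,X_s,Y_s,Z_s)$. The integrability condition follows from \eqref{growth}, since $|X|_\infty$, $|Y|_\infty$ and $|Z|_2$ have all moments. Lemma \ref{switch} gives the formula for $Z$, so $f_s=\Psi^u(s,X_s)$ almost everywhere. Taking expectations in \eqref{ito} at $s=T$ yields \eqref{mildsol}.

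\emph{(b) Uniqueness.} Let $v$ be a mild solution. Evaluate \eqref{mildsol} at $(s,X_s)$ and use Lemma \ref{markov} to get
$$
v(s,X_s)+\int_t^s\Psi^v(\tau,X_\tau)\,d\tau=\E\Big[\phi(X_T)+\int_t^T\Psi^v(\tau,X_\tau)\,d\tau\,\Big|\,\m F_s\Big].
$$
By \eqref{Psibound}, $f_\tau=\Psi^v(\tau,X_\tau)$ satisfies $\int_t^T\|f_\tau\|_2\,d\tau<\infty$, so this martingale is square integrable. The martingale representation theorem gives \eqref{ito} with a square integrable integrand $Z'$. By Lemma \ref{switch}, $Z'_s=G(s,X_s)^*\nabla_xv(s,X_s)$, and so $f_s=\psi(s,X_s,v(s,X_s),Z'_s)$. Since $v(T,\cdot)=\phi$, the pair $(v(\cdot,X),Z')\in\m K^2$ solves \eqref{back} on $[t,T]$. Uniqueness in Lemma \ref{exist} gives $v(t,x)=Y_t=u(t,x)$.
\end{proof}

\end{document}
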